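# A short proof of global existence and decay for nearly isothermal compressible flow with slip boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Xu and Y. Zhang proved global existence and exponential decay of large-energy classical solutions with vacuum for the 3D compressible Navier–Stokes equations with slip boundary conditions, when the adiabatic exponent is close to 1. We give a short proof of a stronger theorem. The boundary matrix need not be small, and the smallness threshold does not depend on the initial energy. The proof uses small mass and a material derivative that preserves tangency to the boundary.

## 1. The result

Let $\Omega\subset\mathbb R^3$ be a bounded, simply connected, smooth domain with outer normal $n$. Consider

$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u+\nabla P=Lu,\qquad P=a\rho^\gamma, \tag{1}$$

$$u\cdot n=0,\qquad \operatorname{curl}u\times n=-Au\quad\text{on }\partial\Omega. \tag{2}$$

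Here $\dot f=f_t+u\cdot\nabla f$ and $L=\nu\nabla\operatorname{div}-\mu\operatorname{curl}\operatorname{curl}$, with $\nu=2\mu+\lambda$. We assume $a,\mu>0$, $2\mu+3\lambda\ge0$ and $\gamma>1$. The matrix $A(x)$ is smooth, symmetric and positive semidefinite. As in [CL], it is understood to act on tangent vectors, so that $Au$ is tangential. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $\bar f$ for the mean of $f$. The mean density $\bar\rho$ is conserved.

Fix $q\in(3,6)$. Initial data are *admissible* if $\rho_0\ge0$, both $\rho_0$ and $P(\rho_0)$ lie in $W^{2,q}$, $u_0\in H^2$ satisfies (2), and

$$-Lu_0+\nabla P(\rho_0)=\sqrt{\rho_0}\,g\quad\text{for some }g\in L^2 .$$

A *classical solution* on $[0,T]$ is a solution with $\rho\ge0$ such that, for all $0<\tau<T$,

$$\begin{gathered}\rho,P\in C([0,T];W^{2,q}),\qquad u\in C([0,T];H^2)\cap L^\infty(\tau,T;W^{3,q}),\\ u_t\in L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1),\qquad \sqrt\rho\,u_t\in L^\infty(0,T;L^2).\end{gathered} \tag{3}$$

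**Theorem 1.** *Let $\tilde\rho,M>0$ and $\gamma_*>1$. There is $m_*\in(0,1]$, depending only on $\mu,\lambda,a,\Omega,A,\tilde\rho,M,\gamma_*$, with the following property. If $1<\gamma\le\gamma_*$ and the admissible data satisfy*

$$\rho_0\le\tilde\rho,\qquad \|\nabla u_0\|_2\le M,\qquad \bar\rho\le m_*,$$

*then (1)–(2) has a unique global classical solution. It satisfies $0\le\rho\le2\tilde\rho$ and $\sqrt\rho\,u_t\in L^\infty(0,\infty;L^2)$. For $1\le r<\infty$ and $t\ge1$,*

$$\|\rho-\bar\rho\|_r+\|u\|_{W^{1,6}}+\|\sqrt\rho\,\dot u\|_2\le\tilde C\exp\Big(-\frac{\eta\,a\bar\rho^{\gamma}}{\max\{r,6\}}\,t\Big). \tag{4}$$

*Here $\eta>0$ depends only on $\mu,\lambda,\Omega$, and $\tilde C$ depends only on $r,\gamma,\bar\rho$ and the parameters above.*

### Previous results

Huang, Li and Xin [HLX] constructed global classical solutions with vacuum and small energy in $\mathbb R^3$. Cai and Li [CL] did so for (1)–(2), with a threshold depending on $\gamma$. Hong, Hou, Peng and Zhu [HHPZ] allowed large energy in $\mathbb R^3$ for $\gamma$ near 1. Wen and Zhu [WZ] used small mass for the heat-conducting system in $\mathbb R^3$.

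The best previous large-energy result for (1)–(2) that I know is Theorem 1.1 of Xu and Zhang [XZ]. Put

$$E_0=\int\Big(\tfrac12\rho_0|u_0|^2+\frac{P(\rho_0)}{\gamma-1}\Big),\qquad \mathcal E_0=\int\tfrac12\rho_0|u_0|^2+(\gamma-1)E_0 .$$

In place of $\bar\rho\le m_*$, they assume that $\mathcal E_0\le\epsilon$ and that $\|A\|_{W^{1,6}}$ is small. Their $\epsilon$ depends on $E_0$ but does not otherwise degenerate as $\gamma\to1$. They obtain the same existence statement and decay of the same norms. Their rate is $\eta_0\bar\rho^\gamma$, with $\eta_0$ independent of $\gamma$, when $\gamma\le\frac32$ and $\bar\rho\le\min\{1,\tilde\rho/3\}$. It is some $\eta_1>0$ when $\gamma>\frac32$.

(We correct two misprints in [XZ], following [CL]. It has $An$ for $Au$ in (2), and $(\rho_0,u_0)\in W^{2,q}$ for $(\rho_0,P(\rho_0))\in W^{2,q}$. The latter condition is forced by (3).)

**Corollary 2.** *Theorem 1.1 of [XZ] holds without smallness of $A$, with $\epsilon$ independent of $E_0$, and with $\eta_0$ depending only on $\mu,\lambda,a,\Omega,r$.*

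*Proof.* Take $\gamma_*=\max\{\gamma,\frac32\}$ and any $\epsilon\le a|\Omega|m_*^{\gamma_*}$. This threshold is the same for all $\gamma\in(1,\frac32]$. By Jensen's inequality,

$$a|\Omega|\bar\rho^\gamma\le\int P(\rho_0)\le\mathcal E_0\le a|\Omega|m_*^\gamma .$$

So Theorem 1 applies, with $\eta_0=\eta a/\max\{r,6\}$ and $\eta_1=\eta_0\bar\rho^\gamma$. ∎

### What is simpler

The proof in [XZ] bootstraps the density together with three functionals, bounded by three different powers of $\mathcal E_0$. It needs a space-time $L^4$ estimate of the pressure, which is where $A$ must be small, and separate estimates for a series of boundary integrals. The later papers [LWZ, XZh], which treat other regimes with $A=0$, also estimate such integrals. Three observations remove this work.

1. **Small mass makes $\rho$ and $P$ small in every $L^p$ with $p<\infty$.** Hölder's inequality then supplies every small factor we need. Velocity norms need only be bounded, and time integrals are taken only over unit intervals.
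2. **A corrected material derivative preserves the space of test functions.** We can therefore differentiate the weak formulation, and no boundary integral has to be estimated.
3. **One Lyapunov function gives all the decay.** It is the relative energy plus a multiple of the squared acceleration.

Several ingredients are borrowed. The two energy estimates are modelled on Hoff's [Ho]. Cai and Li noticed that a quadratic correction makes $\dot u$ tangential, and used this to prove Poincaré and div–curl inequalities for $\dot u$. Here the corrected field is itself the unknown. The velocity splitting is a form of the effective viscous flux; compare [SWZ]. The particle-path argument is Zlotnik's, and the logarithmic Gronwall argument is as in [HLX].

## 2. Standard tools

We use local existence and three groups of linear estimates. No global result or nonlinear a priori estimate from [XZ] or [CL] is used.

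**(T1) Local existence** ([CL, Lemma 2.1], by the construction of [Hu]). Admissible data have a unique classical solution on some interval $[0,T_0]$. As usual, for fixed parameters the construction bounds $T_0$ below in terms of an upper bound for $\|(\rho_0,P(\rho_0))\|_{W^{2,q}}+\|u_0\|_{H^2}+\|g\|_2$.

**(T2) The div–curl and Nečas inequalities** ([vW], [Ne]). On $V=\{\phi\in H^1:\phi\cdot n=0\text{ on }\partial\Omega\}$,

$$\|\phi\|_{H^1}\le C_\Omega(\|\operatorname{div}\phi\|_2+\|\operatorname{curl}\phi\|_2).$$

For $f\in L^2$, $\|f-\bar f\|_2\le C_\Omega\|\nabla f\|_{H^{-1}}$.

**(T3) Elliptic estimates** ([ADN]; see also [CL, Lemma 2.4]). Let $1<p<\infty$ and $k\ge0$. If $\partial_n\psi=0$ on $\partial\Omega$, then $\|\nabla\psi\|_{W^{k+1,p}}\le C\|\Delta\psi\|_{W^{k,p}}$. If $v\cdot n=0$ and $\operatorname{curl}v\times n+Av=h_{\rm tan}$ on $\partial\Omega$, then

$$\|v\|_{W^{k+2,p}}\le C\big(\|Lv\|_{W^{k,p}}+\|h\|_{W^{k+1,p}(\Omega)}\big).$$

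No lower-order term is needed, because the homogeneous problem has only the zero solution by (T2) and $A\ge0$.

**(T4) The logarithmic inequality** ([CL, Lemma 2.7]). If $z\in V\cap W^{2,6}$ and $\operatorname{curl}z=0$, then

$$\|\nabla z\|_\infty\le C+C\|\operatorname{div}z\|_\infty\log(e+\|\nabla^2z\|_6).$$

Let $(\rho,u)$ be the classical solution on its maximal interval $[0,T^*)$. We assume $\bar\rho>0$, since otherwise the solution is zero. Except in Section 5, $C$ depends only on $\mu,\lambda,a,\Omega,A,\tilde\rho,M,\gamma_*$.

**Weak formulation.** Set

$$B(v,\phi)=\int\big(\nu\operatorname{div}v\operatorname{div}\phi+\mu\operatorname{curl}v\cdot\operatorname{curl}\phi\big)+\mu\int_{\partial\Omega}Av\cdot\phi,\qquad \|\phi\|_B^2=B(\phi,\phi).$$

By (T2), the norms $\|\phi\|_B$, $\|\nabla\phi\|_2$ and $\|\phi\|_{H^1}$ are equivalent on $V$. The momentum equation and (2) give

$$\int\rho\dot u\cdot\phi+B(u,\phi)=\int P\operatorname{div}\phi\qquad(\phi\in V). \tag{5}$$

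**Splitting.** Write $u=v+z$, where $z=\nabla\psi$, $\nu\Delta\psi=P-\bar P$ and $\partial_n\psi=0$. Then $Lv=\rho\dot u$, with $v\cdot n=0$ and $\operatorname{curl}v\times n+Av=-Az$ on $\partial\Omega$. By (T3),

$$\|z\|_{W^{k+1,p}}\le C\|P-\bar P\|_{W^{k,p}},\qquad \|v\|_{W^{k+2,p}}\le C\big(\|\rho\dot u\|_{W^{k,p}}+\|P-\bar P\|_{W^{k,p}}\big). \tag{6}$$

## 3. A material derivative that preserves tangency

Extend $n$ and $A$ smoothly to $\bar\Omega$, so that $\dot n=u\cdot\nabla n$. Define

$$D\phi=\dot\phi+(\phi\cdot\dot n)\,n,\qquad w=Du .$$

On the boundary, $D\phi\cdot n=(\partial_t+u\cdot\nabla)(\phi\cdot n)$. Since $u$ is tangential, $D$ maps tangential fields to tangential fields. In particular $w\in V$.

The difference $w-\dot u$ is a quadratic form in $u$ with smooth coefficients, so $|w-\dot u|\le C|u|^2$. By (3), $w\in L^\infty H^2\cap H^1H^1$ on compact subintervals of $(0,T^*)$. This justifies the computations below.

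Write $J\phi=(\phi,\nabla\phi)$. The letter $Q$ denotes any array whose entries are finite sums of terms

$$c(x)\cdot(\text{an entry of }Ju)\cdot(\text{an entry of }Ju,\text{ or }P).$$

The coefficients $c$ are smooth, independent of the solution, and uniformly bounded for $\gamma\le\gamma_*$.

**Lemma 3.** *Let $F=\frac12\|u\|_B^2-\int P\operatorname{div}u$. For almost every $t$,*

$$F'+\int\rho\dot u\cdot w=\int Q\cdot Ju, \tag{7}$$

$$\int\rho\dot w\cdot\phi+B(w,\phi)=\int Q\cdot J\phi+\int\rho R\cdot\phi\qquad(\phi\in V), \tag{8}$$

*where $|R|\le C(|u||w|+|u|^3)$.*

*Proof.* Since $\int_{\partial\Omega}Av\cdot\phi=\int\operatorname{div}((Av\cdot\phi)n)$, we can write $B(v,\phi)=\int\mathsf B(x)Jv\cdot J\phi$ with a smooth matrix $\mathsf B$.

The identity $(\partial_i\phi)^{\boldsymbol\cdot}=\partial_i\dot\phi-\partial_iu\cdot\nabla\phi$ shows that $(J\phi)^{\boldsymbol\cdot}-JD\phi$ is bilinear in $(Ju,J\phi)$, with smooth coefficients. Also $\dot{\mathsf B}=u\cdot\nabla\mathsf B$ and $\dot P=-\gamma P\operatorname{div}u$. The transport formula $\frac d{dt}\int f=\int(\dot f+f\operatorname{div}u)$ therefore gives

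$$\frac d{dt}B(u,\phi)=B(w,\phi)+B(u,D\phi)+\int Q\cdot J\phi,$$

$$\frac d{dt}\int P\operatorname{div}\phi=\int P\operatorname{div}D\phi+\int Q\cdot J\phi .$$

Taking $\phi=u$ and using (5) with test function $w$ proves (7).

Now fix a smooth, time-independent $\phi\in V$. Differentiate (5), using $\frac d{dt}\int\rho f=\int\rho\dot f$, and subtract (5) with test function $D\phi\in V$. This leaves

$$\int\rho\ddot u\cdot\phi-\int\rho(\dot u\cdot n)(\dot n\cdot\phi)+B(w,\phi)=\int Q\cdot J\phi .$$

This is (8) with $R=(w-\dot u)^{\boldsymbol\cdot}+(\dot u\cdot n)\dot n$. We have $|R|\le C(|u||\dot u|+|u|^3)\le C(|u||w|+|u|^3)$. By density, (8) holds for all $\phi\in V$. ∎

## 4. The a priori bound

Put $\delta=\bar\rho^{1/60}$. Below, $\delta$ is required finitely many times to be smaller than a constant of the form $1/C$. These requirements define $m_*$. Let

$$K=2+\sup\{\|\phi\|_B^2:\phi\in V,\ \|\nabla\phi\|_2\le M\}.$$

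**Proposition 4.** *Let $T<T^*$, and suppose that $\rho\le2\tilde\rho$ and $\|u\|_B^2\le5K$ on $[0,T]$. If $\delta$ is small, then $\rho\le\frac32\tilde\rho$ and $\|u\|_B^2\le4K$ on $[0,T]$.*

*Proof.* Conservation of mass and the density bound give

$$\|\sqrt\rho\|_{60}+\|P\|_{60}\le C\delta .$$

Set

$$X=\|\sqrt\rho\,w\|_2,\qquad y=1+X^2,\qquad U=\|u\|_{W^{1,4}},\qquad N=U^2+\|P\,Ju\|_2 .$$

Thus $\|Q\|_2\le CN$. Since $\|u\|_6\le C\|u\|_B\le C$,

$$\|\rho\dot u\|_{12/7}\le\|\sqrt\rho\|_{12}\|\sqrt\rho\,\dot u\|_2\le C\delta(X+\|u\|_B). \tag{9}$$

By (6) and the embedding $W^{2,12/7}\subset W^{1,4}$,

$$U\le C\delta(X+\|u\|_B)+C\|P-\bar P\|_4,\qquad\text{and hence}\qquad N\le C\delta^2y. \tag{10}$$

**Step 1: the velocity.** We have $|\int P\operatorname{div}u|\le\frac14\|u\|_B^2+\nu^{-1}\|P\|_2^2$. So for small $\delta$,

$$\tfrac14\|u\|_B^2-1\le F\le\|u\|_B^2+1 .$$

Also $F\le CN$ and $\int\rho\dot u\cdot w\ge\frac12X^2-C\|u\|_4^4\ge\frac12X^2-CN$. Thus (7) and (10) give $F'+F+\frac12X^2\le CN\le\frac14y$, and therefore

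$$F'+F+\tfrac14y\le1 .$$

It follows that $F\le\max\{F(0),1\}\le K-1$, so $\|u\|_B^2\le4K$. Integrating, we also get $\int_Iy\,dt\le C$ for every interval $I\subset[0,T]$ of length at most 1.

**Step 2: the acceleration.** Take $\phi=w$ in (8):

$$\begin{aligned}\tfrac12y'+\|w\|_B^2&\le CN\|w\|_B+C\|\rho\|_2\|u\|_6\|w\|_6^2+C\|u\|_4^3\|w\|_4\\&\le CN\|w\|_B+C\delta\|w\|_B^2 .\end{aligned}$$

For small $\delta$, this and (10) give

$$y'+\|w\|_B^2\le CN^2\le y^2. \tag{11}$$

Let $I$ be as above and put $\sigma=t-\inf I$. Then $(\sigma y)'+\sigma\|w\|_B^2\le y(1+\sigma y)$. The function $\sigma y$ vanishes at the left endpoint, since $y$ is bounded on $[0,T]$ by (3). Gronwall's inequality and Step 1 yield

$$\sup_I\sigma y+\int_I\sigma\|w\|_B^2\,dt\le C. \tag{12}$$

**Step 3: the density.** Let $h=\bar P+\nu\|\operatorname{div}v\|_\infty$. By (6), (10) and $W^{1,4}\subset L^\infty$,

$$h\le C(\|\rho w\|_4+U^2+\|P\|_4)\le C\|\rho w\|_4+C\delta y .$$

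Apply Hölder's inequality with $\frac14=\frac1{60}+\frac1{10}+\frac2{15}$, then (12) and Young's inequality:

$$\|\rho w\|_4\le\|\rho^{9/10}\|_{60}\,X^{1/5}\|w\|_6^{4/5}\le C\delta\,\sigma^{-1/10}\|w\|_B^{4/5}\le C\delta\big(\sigma^{-5/6}+\sigma\|w\|_B^2\big).$$

Hence $\int_Ih\,dt\le C\delta$ whenever $|I|\le1$.

Along a particle path on which $\rho>0$,

$$\nu\frac d{dt}\log\rho=-\nu\operatorname{div}v-(P-\bar P)\le h-P .$$

Suppose that $\rho(t_2)>\tilde\rho$ on this path, and let $t_1$ be the last earlier time at which $\rho=\tilde\rho$. Then

$$\nu\log\frac{\rho(t_2)}{\tilde\rho}\le C\delta(1+t_2-t_1)-a\tilde\rho^\gamma(t_2-t_1)\le C\delta,$$

provided $C\delta\le a\min\{\tilde\rho,\tilde\rho^{\gamma_*}\}$. So $\rho\le\frac32\tilde\rho$ for small $\delta$. ∎

The hypotheses of Proposition 4 hold strictly at $t=0$. By continuity, its conclusions and (9)–(12) hold on all of $[0,T^*)$.

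## 5. The solution is global

This step is routine and needs no further smallness. In [XZ] it is quoted from [CL]. We include it because (8) makes it short.

Suppose that $T^*<\infty$. In this section all time norms are over $(T^*/2,T^*)$, and constants may also depend on $q$, on $T^*$ and on the solution at time $T^*/2$. By (10) and (12), $X$ and $U$ are bounded and $w\in L^2H^1$. Hence $v\in L^\infty H^2\cap L^2W^{2,6}$ by (6).

**First derivatives of $\rho$ and $P$.** Let $\xi=e+\|\nabla\rho\|_6+\|\nabla P\|_6$. Differentiate the transport equations

$$\dot\rho=-\rho\operatorname{div}u,\qquad \dot P=-\gamma P\operatorname{div}u \tag{13}$$

in space, and apply (6) and (T4) to $z$:

$$\xi'\le C\big(\|\nabla u\|_\infty\,\xi+\|\nabla^2u\|_6\big)\le C\big(1+\|v\|_{W^{2,6}}\big)\,\xi\log\xi .$$

So $\xi$ is bounded. Consequently $u\in L^\infty H^2$, $P_t\in L^\infty L^6$, and $\kappa=1+\|u\|_{W^{2,6}}$ is square integrable in time.

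**Second derivatives of $w$.** The definition of $w$ now gives $\|u_t\|_{H^1}\le C(1+\|w\|_B)$. For $Q$ and $R$ as in (8), put $f=R-u\cdot\nabla w$. The product rule and Hölder's inequality give

$$\|Q\|_2\le C,\quad \|Q\|_{H^1}\le C\kappa,\quad \|Q_t\|_2\le C\kappa(1+\|w\|_B),\quad \|f\|_2\le C(1+\|w\|_B).$$

Take $\phi=w_t\in V$ in (8):

$$\begin{aligned}\frac d{dt}\Big(\tfrac12\|w\|_B^2-\int Q\cdot Jw\Big)+\|\sqrt\rho\,w_t\|_2^2&=\int\rho f\cdot w_t-\int Q_t\cdot Jw\\&\le\tfrac12\|\sqrt\rho\,w_t\|_2^2+C\kappa(1+\|w\|_B^2).\end{aligned}$$

By Gronwall's inequality, $w\in L^\infty H^1$ and $\sqrt\rho\,w_t\in L^2L^2$.

Write $Q\cdot J\phi=Q_0\cdot\phi+Q_1:\nabla\phi$. Then (8) says that

$$-Lw=\rho(f-w_t)+Q_0-\operatorname{div}Q_1\ \text{ in }\Omega,\qquad \mu(\operatorname{curl}w\times n+Aw)=(Q_1n)_{\rm tan}\ \text{ on }\partial\Omega .$$

By (T3), $w\in L^2H^2$. Since $W^{1,6}$ is an algebra, $\rho\dot u\in L^2W^{1,6}$.

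**Second derivatives of $\rho$ and $P$.** Let $\zeta=\|\rho\|_{W^{2,q}}+\|P\|_{W^{2,q}}$. Differentiate (13) twice, and use $W^{1,q}\subset L^\infty$ and (6):

$$\zeta'\le C\kappa\zeta+C\|u\|_{W^{3,q}}\le C\kappa\zeta+C\|\rho\dot u\|_{W^{1,q}} .$$

So $\zeta$ is bounded.

The data $(\rho,u)(t_0)$ are admissible with $g=-\sqrt\rho\,\dot u(t_0)$, and their norms in (T1) stay bounded as $t_0\uparrow T^*$. Restarting from $t_0$ close to $T^*$ extends the solution past $T^*$, a contradiction.

Hence $T^*=\infty$, and uniqueness follows from (T1). For $t\ge1$, (10) and (12) give $X+U\le C$, so $\|\sqrt\rho\,u_t\|_2\le X+CU^2\le C$. Together with (3) on $[0,1]$, this gives $\sqrt\rho\,u_t\in L^\infty(0,\infty;L^2)$.

## 6. Exponential decay

Let $t\ge1$, so that $X+U\le C$, and put $\Pi=\|P-\bar P\|_2$. For $\phi\in H_0^1$, the norm $\|\phi\|_B$ does not involve $A$. So (5), Nečas' inequality and (9) give, for small $\delta$,

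$$\Pi\le C_0\big(\|u\|_B+\|\rho\dot u\|_{12/7}\big)\le2C_0\|u\|_B+C\delta X,\qquad C_0=C_0(\mu,\lambda,\Omega). \tag{14}$$

Since $P$, $X$ and $\|u\|_B$ are bounded, (10) and (14) imply

$$N^2\le C\big(\delta^2X^2+\|u\|_B^2+\Pi^2\big)\le C\big(\delta^2X^2+\|u\|_B^2\big).$$

Moreover $X\le\|\sqrt\rho\|_3\|w\|_6\le C\delta\|w\|_B$. Hence (11) gives

$$(X^2)'+\tfrac12\|w\|_B^2\le C_1\|u\|_B^2, \tag{15}$$

with $C_1\ge1$ independent of $\delta$.

Define the relative energy

$$E=\int\Big(\tfrac12\rho|u|^2+H(\rho)\Big),\qquad H(\rho)=\rho\int_{\bar\rho}^\rho\frac{P(s)-P(\bar\rho)}{s^2}\,ds\ge0 .$$

Since $\rho H'-H=P-P(\bar\rho)$, the mass equation and (5) with $\phi=u$ give $E'=-\|u\|_B^2$. Set

$$W=E+\frac{X^2}{2C_1},\qquad Z=\|u\|_B^2+X^2 .$$

By (15) and $X\le C\delta\|w\|_B$, we have $W'\le-\frac12Z$ for small $\delta$.

It remains to bound $W$ by $Z$. We use an explicit form of a comparison that also appears in [XZh]. Replacing $P(s)$ by $P(\rho)$ in the definition of $H$ can only increase it, whether $\rho>\bar\rho$ or $\rho<\bar\rho$. Therefore

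$$\int H(\rho)\le S:=\int\big(P-P(\bar\rho)\big)\Big(\frac\rho{\bar\rho}-1\Big)=\int(P-\bar P)\Big(\frac\rho{\bar\rho}-1\Big)\le\Pi\,\Big\|\frac\rho{\bar\rho}-1\Big\|_2 .$$

The inequality $|s^\gamma-1|\ge|s-1|$ gives $S\ge P(\bar\rho)\|\rho/\bar\rho-1\|_2^2$. Combining the two bounds on $S$ yields

$$P(\bar\rho)\int H(\rho)\le\Pi^2 .$$

For small $\delta$ we have $P(\bar\rho)\le1$ and $\int\rho|u|^2\le\|u\|_B^2$, and (14) gives $\Pi^2\le(4C_0^2+1)Z$. Thus $P(\bar\rho)W\le(4C_0^2+2)Z$. In particular $W(1)\le C/P(\bar\rho)$, and

$$W(t)\le W(1)\,e^{-\eta P(\bar\rho)(t-1)},\qquad \eta=\frac1{8C_0^2+4}.$$

The quotient $H(s)/(s-\bar\rho)^2$ extends to a positive continuous function on $[0,2\tilde\rho]$. Hence $\|\rho-\bar\rho\|_p^p\le\tilde CW$ for each $p\in[2,\infty)$. Finally, using (6) for the second estimate,

$$\|\sqrt\rho\,\dot u\|_2\le X+CU\|\sqrt\rho\,u\|_2\le CW^{1/2},$$

$$\|u\|_{W^{1,6}}\le C\big(\|\rho\dot u\|_2+\|\rho-\bar\rho\|_6\big)\le\tilde CW^{1/6}.$$

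This proves (4) and completes the proof of Theorem 1. ∎

**Remark.** The growth statement in [XZ] follows as in [CL]. An initial vacuum point persists along the flow. For $r>3$, the Gagliardo–Nirenberg inequality then gives $\bar\rho\le\|\rho-\bar\rho\|_\infty\le C\|\rho-\bar\rho\|_2^{1-\theta}\|\nabla\rho\|_r^\theta$ with $\theta\in(0,1)$. By (4), $\|\nabla\rho\|_r$ grows at least exponentially.

## References

- **[ADN]** S. Agmon, A. Douglis, L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II*, Comm. Pure Appl. Math. 17 (1964).
- **[CL]** G. Cai, J. Li, *Existence and exponential growth of global classical solutions to the compressible Navier–Stokes equations with slip boundary conditions in 3D bounded domains*, Indiana Univ. Math. J. 72 (2023); arXiv:2102.06348.
- **[HHPZ]** G. Hong, X. Hou, H. Peng, C. Zhu, *Global existence for a class of large solution to compressible Navier–Stokes equations with vacuum*, Math. Ann. 388 (2024).
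- **[HLX]** X. Huang, J. Li, Z. Xin, *Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier–Stokes equations*, Comm. Pure Appl. Math. 65 (2012).
- **[Ho]** D. Hoff, *Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data*, J. Differential Equations 120 (1995).
- **[Hu]** X. Huang, *On local strong and classical solutions to the three-dimensional barotropic compressible Navier–Stokes equations with vacuum*, Sci. China Math. 64 (2021); arXiv:1905.11809.
- **[LWZ]** Y. Liu, G. Wu, X. Zhong, *Global stability for compressible isentropic Navier–Stokes equations in 3D bounded domains with Navier-slip boundary conditions*, arXiv:2504.17136.
- **[Ne]** J. Nečas, *Sur les normes équivalentes dans $W_p^{(k)}(\Omega)$ et sur la coercivité des formes formellement positives*, in Équations aux dérivées partielles, Presses de l'Université de Montréal, 1966.
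- **[SWZ]** Y. Sun, C. Wang, Z. Zhang, *A Beale–Kato–Majda blow-up criterion for the 3-D compressible Navier–Stokes equations*, J. Math. Pures Appl. 95 (2011).
- **[vW]** W. von Wahl, *Estimating $\nabla u$ by $\operatorname{div}u$ and $\operatorname{curl}u$*, Math. Methods Appl. Sci. 15 (1992).
- **[WZ]** H. Wen, C. Zhu, *Global solutions to the three-dimensional full compressible Navier–Stokes equations with vacuum at infinity in some classes of large data*, SIAM J. Math. Anal. 49 (2017); arXiv:1208.1199.
- **[XZ]** S. Xu, Y. Zhang, *Nishida–Smoller type large solutions and exponential growth for the compressible Navier–Stokes equations with slip boundary conditions in 3D bounded domain*, arXiv:2501.07003.
- **[XZh]** L. Xu, X. Zhong, *Global well-posedness for the compressible Navier–Stokes equations in 3D bounded domains under a new smallness condition*, arXiv:2610.23091.
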